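\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.95in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Ramanujan congruences in half-integral weight]
{Ramanujan congruences for holomorphic modular forms of half-integral weight}
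\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanujan congruences have been classified for particular modular forms, and for primes which are large in terms of a given form. We classify them for holomorphic forms of half-integral weight in all levels at once. If the weight is $k\geq 3/2$ and the prime $\ell>2k$ does not divide the level, then a form which is nonzero modulo $\ell$ has such a congruence if and only if $k=3/2$ and the form is congruent to a unary theta series. In weight $3/2$, the corresponding statement for all large $\ell$ in a fixed level was known under the generalized Riemann hypothesis. The proof turns a congruence into a form of weight $1/2$ whose twisted Borcherds products give torsion points on a single modular Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime, let $\lambda$ be a prime of $\overline\Q$ above $\ell$, and let $\OO$ be its valuation ring. A series $\sum a(n)q^n$ with coefficients in $\OO$ has a \emph{Ramanujan congruence} modulo $\lambda$ if, for some $\beta$,
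\begin{equation}\label{eq:ram}
a(\ell n+\beta)\equiv 0\pmod\lambda\qquad\text{for all $n$.}
\end{equation}
The partition function has such congruences for $\ell=5,7,11$, and by work of Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB} it has no others. Dewar \cite{Dewar} treated a class of forms of level four. Ahlgren and Castillo \cite{AC} treated the generalized Frobenius partition functions $c\phi_m$ for $m=5,7,11,13$, and Chen \cite{Chen} has classified the congruences for $c\phi_m$ with $24\beta\equiv m\pmod \ell$ and $\ell\nmid 6m$ for all primes $m$. The common method is to extract from the theta-cycle a companion form of small weight, and then to exclude this companion by a calculation tailored to the function at hand.

It is natural to ask which forms of half-integral weight have Ramanujan congruences. Choi showed that a fixed weakly holomorphic form with integer coefficients can have them for infinitely many $\ell$ only in weights $1/2$ and $3/2$ (see \cite[\S1]{Wang}). These weights were recently studied by Wang \cite{Wang}. In a fixed space of weight $3/2$ he shows that, for large $\ell$, a form with a congruence must reduce to a cusp form. He shows that this cusp form is a theta series when the form is fixed with rational coefficients and $\ell$ is large. For all forms in the space at once he proves this for a set of primes of density one, and for all large primes under the generalized Riemann hypothesis \cite[Theorems C, D, 3.27 and 3.31]{Wang}. All of the bounds on $\ell$ depend on the level.

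We show that for holomorphic forms the level plays no role. By a \emph{unary theta series} we mean a finite sum
\begin{equation}\label{eq:unary}
\sum_t\sum_{x\in\Z}\psi_t(x)\,x\,q^{tx^2},
\end{equation}
where the $t$ are positive integers, the functions $\psi_t\colon\Z\to\OO$ are periodic, and the $t$ and the periods are prime to $\ell$. These series have weight $3/2$, and they satisfy \eqref{eq:ram} with $\beta=0$.

\begin{theorem}\label{thm:main}
Let $k\in\frac12+\Z$ with $k\geq 3/2$, let $4\mid N$, and let $\ell>2k$ be a prime not dividing $N$. Suppose that $f\in M_k(\Gamma_1(N))$ has coefficients in $\OO$ and that $f\not\equiv0\pmod\lambda$. Then $f$ has a Ramanujan congruence modulo $\lambda$ if and only if $k=3/2$ and $f$ is congruent modulo $\lambda$ to a unary theta series.
\end{theorem}

In weight $1/2$ every form is a theta series by the theorem of Serre and Stark \cite{SS}. The form $(\sum q^{x^2})^\ell$ shows that the condition $\ell>2k$ cannot be replaced by $\ell\geq2k$. For $k\geq7/2$ the theorem follows from the filtration argument of \cite{KO,AB}. Its content lies in weight $5/2$, and above all in weight $3/2$, where a form and its companion have the same weight and filtrations give no contradiction. In that weight the theorem holds for every $\ell\geq5$, and it allows the Riemann hypothesis to be dropped from Wang's result (see the end of Section~\ref{sec:four}). We can say more.

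\begin{theorem}\label{thm:four}
Let $\ell\geq5$ be a prime not dividing $N$. Suppose that $f=\sum a(n)q^n\in M_{3/2}(\Gamma_1(N))$ has coefficients in $\OO$ and is not congruent modulo $\lambda$ to a unary theta series. If $\ell\nmid\beta$, then each of the progressions $\ell\Z+\beta$ and $\ell^2\Z+\ell\beta$ contains integers $n$ with $a(n)\not\equiv0\pmod\lambda$ from infinitely many square classes.
\end{theorem}

For example, this applies to the representation numbers of every positive definite integral ternary quadratic form of level prime to $\ell$, since its theta series has constant term $1$. For eigenforms we obtain the following.

\begin{corollary}\label{cor:eigen}
In Theorem~\ref{thm:four}, suppose that $f\in S_{3/2}(\Gamma_0(N),\psi)$ is an eigenform of every operator $T(p^2)$. Then each of the four classes in $\Q_\ell^\times/\Q_\ell^{\times2}$ contains infinitely many squarefree $D$ with $a(D)\not\equiv0\pmod\lambda$.
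\end{corollary}

By Waldspurger's theorem \cite{Wald}, the numbers $a(D)^2$ are essentially central values of quadratic twists of a form of weight $2$. So in the problem of finding twists with indivisible central value (see \cite{OS,Bruinier}), the behavior of the prime $\ell$ itself may be prescribed. The formula for $T(\ell^2)$ alone excludes a Ramanujan congruence unless the eigenvalue is congruent to $\pm\psi(\ell)$. The corollary makes no exception for these anomalous primes.

\begin{remark}
The proof of Theorem~\ref{thm:main} applies to weakly holomorphic forms whose poles disappear modulo $\lambda$. It does not give a bound independent of the level for forms with true poles. In particular, we do not settle the classification for $c\phi_m$ with $m$ composite.
\end{remark}

Section~\ref{sec:background} contains background, and in Section~\ref{sec:classify} we carry out the theta-cycle argument in arbitrary level. The main step is in Section~\ref{sec:lift}. There we use a Wronskian to write a form of weight $3/2$ with a congruence as a combination of theta series whose coefficients are $\ell$th powers. This produces a form of weight $1/2$ in characteristic zero, of level divisible by $\ell$, whose principal part vanishes modulo $\lambda$. An integrality result from Section~\ref{sec:borcherds} then forces most of its coefficients to vanish as well. That result rests on Borcherds products \cite{Bor98}, and on the link found by Bruinier and Ono \cite{BO} between coefficients in weight $1/2$ and torsion of twisted Heegner divisors. (Borcherds products are used differently, to detect poles, in the work of Rolen \cite{Rolen} and Wang \cite{Wang}.) Section~\ref{sec:squares}, which is modeled on \cite{SS,Bruinier,ACR}, identifies the remaining forms as theta series. Section~\ref{sec:four} contains the proof of Theorem~\ref{thm:four}.

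\section{Background}\label{sec:background}

Fix $\ell\geq5$ and $\lambda$, and let $\F$ be the residue field of $\OO$. Put $h:=(\ell-1)/2$, and let $\chi$ be the Legendre symbol modulo $\ell$, viewed on $\Z_{(\ell)}$. We write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$. The coefficient of $q^x$ in $F$ is $a_F(x)$, and the \emph{exponents} of $F$ are the $x$ with $a_F(x)\neq0$.

A weakly holomorphic form of weight $k\in\frac12\Z$ has \emph{level} $N$, where $4\mid N$, if it is modular on $\Gamma(N)$, with the theta multiplier when $k\notin\Z$. Let $\MM_k$ be the set of reductions modulo $\lambda$ of such forms with coefficients in $\OO$ and level prime to $\ell$. An element of $\MM_k$ has level $N$ if it has a lift of level $N$. If its exponents are also integers, then averaging over translations gives a lift on $\Gamma_1(N)$. We have $\MM_k=\eta^{2k}\MM_0$, and $\MM_0$ is the union of the coordinate rings $R_N$ of the smooth affine curves $Y(N)_\F$.

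We use the $q$-expansion principle \cite[VII, Corollary 3.12]{DR} in the following form. Suppose that $\ell\nmid N$, and that either $f$ has level $N$ and $\gamma\in\Mp_2(\Z)$, or $f$ has level $N\ell$ and $\gamma$ lies over $\Gamma_0(\ell)$. Then $f$ has coefficients in $\OO$, or in its maximal ideal, if and only if $f|\gamma$ does. In particular $\Mp_2(\Z)$ acts on $\MM_k$.

We call $F\in\MM_k$ \emph{holomorphic} if no $F|\gamma$ has a negative exponent. The holomorphic forms of a given weight and level form a finite-dimensional space. The maps $F\mapsto F(a\tau+b)$ with $0<a\in\Z_{(\ell)}^\times$ and $b\in\Z_{(\ell)}$ preserve $\MM_k$ and holomorphy. Hence so do $U_d$ and $V_d$ for $\ell\nmid d$, and restriction of integer exponents to a progression with modulus prime to $\ell$.

Let $\TT\subset\MM_{3/2}$ consist of the reductions of the series \eqref{eq:unary}, where we now allow any positive $t\in\Z_{(\ell)}^\times$. This space is stable under all of these operations. If an element of $\TT$ has integer exponents, then the $t$ can be taken to be integers.

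Since $E_{\ell-1}\equiv1$, we have $\MM_k\subset\MM_{k+\ell-1}$. The filtration $w(F)$ of a nonzero $F\in\MM_k$ is the least $k'\equiv k\pmod{\ell-1}$ with $F\in\MM_{k'}$. Lowering the weight in this way preserves any level divisible by $24$. Let $\theta:=q\frac d{dq}$. The next lemma is standard in integral weight \cite{Katz}.

\begin{lemma}\label{lem:filt}
Let $0\neq F\in\MM_k$.
\begin{enumerate}
\item The sum of the spaces $\MM_{k+j}$, for $0\leq j\leq \ell-2$, is direct.
\item We have $\theta F\in\MM_{k+\ell+1}$, and $\theta$ commutes with $\Mp_2(\Z)$. If $w(F)\not\equiv0\pmod\ell$, then $\theta F\neq0$ and $w(\theta F)=w(F)+\ell+1$. Otherwise $\theta F\in\MM_{w(F)+2}$.
\item The map $v\mapsto v(q^\ell)$ is a bijection from $R_N$ onto $\{u\in R_N:\theta u=0\}$.
\item If $F$ is holomorphic, then $w(F)\geq0$. If also $0<k<\ell/2$, then $w(F)=k$ and $\theta F\neq0$.
\end{enumerate}
\end{lemma}

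\begin{proof}
Let $A:=E_{\ell-1}/\eta^{2\ell-2}\in R_{24}$. Then $F\in\MM_{k-(\ell-1)}$ if and only if $A$ divides $F/\eta^{2k}$. The zeros of $A$ are the supersingular points. They are simple, and $E_{\ell+1}$ does not vanish at them \cite{Katz}. As a $q$-series $A=(\eta^{-2})^{\ell-1}$, so $\eta^2$ has degree $\ell-1$ over each function field. This gives (1). Part (2) follows from the identity
\[
\theta F=E_{\ell-1}\partial_kF+\tfrac k{12}E_{\ell+1}F,\qquad \partial_k:=\theta-\tfrac k{12}E_2.
\]
For (3), note that $\theta u=0$ if and only if $u$ is an $\ell$th power, and that $R_N$ is stable under the Frobenius automorphism acting on coefficients. Finally, if $F$ is holomorphic of negative weight $k'$, then $F/\eta^{2k'}\in\MM_0$ vanishes at every cusp and so is zero. This gives (4).
\end{proof}

Let $k\notin\Z$. The action of the metaplectic cover of $\SL_2(\Z_{(\ell)})$ on $\MM_k$ extends by continuity to a smooth action of the metaplectic double cover $\mathbf G$ of the restricted product $\prod'_{p\neq\ell}\SL_2(\Q_p)$ (see \cite{Gelbart,Wald}). The nontrivial element of the kernel of the cover acts by $-1$, and $\TT$ is stable.

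Let $n^+(x)$ and $n^-(x)$, for $x\in\Q_p$, be the canonical lifts of $\smat1x01$ and $\smat10x1$. A form of level prime to $p$ is fixed by $n^\pm(\Z_p)$, and a form with exponents in $p\Z$ is fixed by $n^+(p^{-1}\Z_p)$. Up to a scalar, $V_{p^2}$ is the action of $\smat p00{1/p}$.

\begin{lemma}\label{lem:fixed}
Let $p\neq\ell$ be prime, and let $E$ lie in $\MM_k$ with $k\notin\Z$, or in $\MM_{3/2}/\TT$.
\begin{enumerate}
\item If $E$ is fixed by both groups $n^\pm(\Z_p)$ and by one of the groups $n^\pm(p^{-1}\Z_p)$, then $E=0$.
\item Let $t$ be a nonzero scalar multiple of an element of $\mathbf G$ whose component at $p$ lies over $\smat p00{1/p}$. If $E-E|t$ is fixed by both groups $n^\pm(\Z_p)$, then $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups in (1) generate a group which maps onto $\SL_2(\Q_p)$, because $\SL_2(\Z_p)$ is a maximal subgroup. The cover does not split, so this group contains the kernel, and $E=-E$.

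For (2), note that $E$ is fixed by $n^\pm(p^j\Z_p)$ if and only if $E|t$ is fixed by $n^\pm(p^{j\mp2}\Z_p)$. Let $j\geq0$. If $E$ is fixed by $n^-(p^j\Z_p)$, then so is $E|t$, and hence $E$ is fixed by $n^-(p^{j-2}\Z_p)$. If $E$ is fixed by $n^+(p^j\Z_p)$, then $E=(E-E|t)+E|t$ is fixed by $n^+(p^{\max(j-2,0)}\Z_p)$. By smoothness we may start with large $j$ and descend. We find that $E$ is fixed by $n^+(\Z_p)$ and $n^-(p^{-1}\Z_p)$, so (1) applies.
\end{proof}

We also need some facts about the Weil representation of a discriminant form \cite{BorRefl,McGraw}. An orthogonal sum of discriminant forms gives a tensor product of representations. If the form has level dividing $N$, then the preimage $\widetilde\Gamma(N)$ of $\Gamma(N)$ in $\Mp_2(\Z)$ acts trivially in even signature, and by the theta multiplier in odd signature. The matrix entries lie in $\OO$ when the order is prime to $\ell$. Finally, each space of weakly holomorphic forms for a Weil representation has a basis with integer coefficients \cite[Theorem 5.6]{McGraw}.

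\section{Classifying congruences}\label{sec:classify}

Let $\KK_k$ be the space of holomorphic $F\in\MM_k$ with $\theta^{\ell-1}F=F$, that is, with no exponent divisible by $\ell$. By Lemma~\ref{lem:filt}(2) it is stable under $\Mp_2(\Z)$. Theorem~\ref{thm:main} follows from two propositions.

\begin{proposition}\label{prop:low}
Let $k\in\frac12+\Z$ with $3/2\leq k<\ell/2$. Suppose that $0\neq F\in\MM_k$ is holomorphic and that its coefficients vanish on a residue class modulo $\ell$. Then $G:=\theta^{\ell/2+1-k}F$ is a nonzero element of $\KK_{3-k}$. If $k=3/2$, then $F\in\KK_{3/2}$.
\end{proposition}

\begin{proposition}\label{prop:kernel}
We have $\KK_{1/2}=0$ and $\KK_{3/2}=\TT$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ has a congruence, and apply Proposition~\ref{prop:low} to its reduction $F$. Lemma~\ref{lem:filt}(4) gives $k\leq5/2$. Proposition~\ref{prop:kernel} excludes $k=5/2$, and shows that $F\in\TT$ when $k=3/2$. The converse is clear.
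\end{proof}

Proposition~\ref{prop:kernel} is proved in Sections~\ref{sec:borcherds}--\ref{sec:squares}. Here we prove Proposition~\ref{prop:low}, following \cite{KO,AB,AC}.

The projection onto the exponents congruent to $\beta$ is $1-(\theta-\beta)^{\ell-1}$. When $\ell\nmid\beta$ this equals $-\sum_{i=1}^{\ell-1}\beta^{-i}\theta^i$. Suppose that this operator kills some $F\in\MM_k$. Separating the terms of weight $k+2$ modulo $\ell-1$ by Lemma~\ref{lem:filt}(1), we obtain
\begin{equation}\label{eq:KO}
\theta^{h+1}F=-\chi(\beta)\,\theta F.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Put $i_0:=\ell/2-k$, so that $1\leq i_0<h$ and $G=\theta^{i_0+1}F$. By Lemma~\ref{lem:filt},
\[
w(\theta^iF)=k+i(\ell+1)\quad(0\leq i\leq i_0),\qquad w(\theta^{i_0}F)\equiv0\pmod\ell.
\]
Since $\theta^\ell F=\theta F\neq0$, the form $G$ is nonzero. It is holomorphic and has no exponent divisible by $\ell$. Parts (2) and (4) of the lemma give
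\[
w(G)=3-k+s(\ell-1)\qquad\text{with }0\leq s\leq i_0+1.
\]

Suppose that $s\geq1$. Then $w(G)\geq\ell+2-k$. Also $w(G)\equiv3+i_0-s\pmod\ell$, where $2\leq3+i_0-s\leq i_0+2$. It follows that
\begin{equation}\label{eq:climb}
w(\theta^iF)=w(G)+(i-i_0-1)(\ell+1)\qquad(i_0+1\leq i\leq\ell-1).
\end{equation}
If the residue class is $\beta=0$, then $\theta^{\ell-1}F=F$. This contradicts \eqref{eq:climb}, since $\ell+2-k>k$. If $\beta\neq0$, then \eqref{eq:climb} gives
\[
w(\theta^{h+1}F)\geq k+\ell+1+(k-\tfrac12)(\ell-1)>w(\theta F),
\]
which contradicts \eqref{eq:KO}. Hence $s=0$ and $G\in\KK_{3-k}$.

If $k=3/2$, then $G=\theta^hF$. When $\beta\neq0$, the form $G+\chi(\beta)F$ is holomorphic of weight $3/2$ and is killed by $\theta$, so it is zero. Thus $F\in\KK_{3/2}$ in all cases.
\end{proof}

\section{Integrality in weight $1/2$}\label{sec:borcherds}

For $n\geq1$ and $(D,2n)=1$, let $\rho_{n,D}$ be the Weil representation of $\Z/2n\Z$ with quadratic form $Db^2/4n$, and let $\{e_b\}$ be the standard basis. For a function $g$ with values in this representation, write $g\|\gamma:=\rho_{n,D}(\gamma)^{-1}(g|_{1/2}\gamma)$. It is essential that $n$ may be divisible by $\ell$ in the next result.

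\begin{proposition}\label{prop:integral}
Let $n,M\geq1$ with $\ell\nmid M$. The following holds for all but finitely many squarefree $D>0$ with $(D,2nM\ell)=1$. Let $g$ be a weakly holomorphic form with $g\|\gamma=g$ for all $\gamma\in\widetilde\Gamma(M)$. Suppose that for each $\gamma\in\Mp_2(\Z)$ the coefficients of $g\|\gamma$ are algebraic, and that those with exponent $\leq0$ lie in $\OO$. Then the coefficient of $q^{D/4n}e_1$ in $g$ lies in $\OO$.
\end{proposition}

Identify $(a,b,c)$ with the binary quadratic form $\frac{na}MX^2+bXY+cY^2$, and put
\[
Q(a,b,c):=\frac{b^2}{4n}-\frac{ac}M,\qquad L:=M\Z\times2n\Z\times M\Z.
\]
Then $L$ is an even lattice of signature $(2,1)$ with dual $L'=\Z^3$. The group $\SL_2(\Q)$ acts by substitution and preserves $Q$, which is a multiple of the discriminant. Fix a multiple $R$ of $4nM$, with no new prime factors, such that $\Gamma(R)$ preserves $L$ and acts trivially on $L'/L$.

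Let $\rho_D$ be the Weil representation of $L'/L$ with quadratic form $DQ$. If $\FF$ is a form for $\rho_D$, let $C_\FF(s,c)$ be the coefficient of $q^{Ds^2/4n}$ in its component $(0,s,c)$.

\begin{lemma}\label{lem:torsion}
The following holds for all but finitely many squarefree $D>0$ prime to $R\ell$. Let $\FF$ be a weakly holomorphic form of weight $1/2$ for $\rho_D$ with rational coefficients, and suppose that the coefficients with exponent $\leq0$ are integers. Then
\begin{equation}\label{eq:Chat}
\sum_{c\bmod M}e(c/M)\,C_\FF(1,c)\in\OO.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $D>1$. We first construct a twisted product as in \cite{BO}.

For $p\mid D$, put $\chi_p(v):=\leg up$ if the binary form $v$ is congruent modulo $p$ to $u$ times the square of a nonzero linear form, and put $\chi_p(v):=0$ otherwise. Let $\chi_D:=\prod_{p\mid D}\chi_p$. This is the usual genus character, and it is invariant under $\SL_2(\Z)$. The even lattice $L_D:=(DL,\,Q/D)$ has dual $L'$. Its discriminant form is the orthogonal sum of $DL'/DL\cong(L'/L,\,DQ)$ and $(L/DL,\,Q/D)$.

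We claim that $e_\chi:=\sum_{v\in L/DL}\chi_D(v)e_v$ is an invariant vector. It is fixed by $T$, since $\chi_D(v)\neq0$ implies $D\mid Q(v)$. The finite Fourier transform of $\chi_p$ at a binary form $v$ is a constant multiple of
\[
\sum_{(x:y)\in\mathbb P^1(\F_p)}\leg{v(x,y)}p=p\,\chi_p(v).
\]
So $e_\chi$ is an eigenvector of $S$. Since $T$ generates the abelianization of $\Mp_2(\Z)$, the claim follows. Thus $\FF\otimes e_\chi$ is a form for $L_D$. It is invariant under the action of $\Gamma(R)$ on $L_D$, and its zero component vanishes.

Apply \cite[Theorem 13.3]{Bor98} to $N\FF\otimes e_\chi$, where $N$ is a positive integer chosen so that $N\FF$ has integer coefficients. We obtain a meromorphic function $\Psi$ on $\HH$, which has weight zero and a unitary character on $\Gamma(R)$. The character has finite order \cite{BorCorr}, so after increasing $N$ we may assume that $\Psi$ is a function on $X:=X(R)$. Its zeros and poles in $\HH$ are CM points. Their orders are sums of coefficients in the principal part of $N\FF\otimes e_\chi$, so they are divisible by $N$.

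For the product expansion, take $z=(0,0,DM)$ and $z'=(-1,0,0)$ in the notation of \cite{Bor98}. The point $\tau$ corresponds to the isotropic vector $-\frac nM(X-\tau Y)^2$, whose inner product with $(0,b,c)$ is $(b\tau+c)/DM$. Only $b=Ds$ contributes, and $\chi_D(0,Ds,c)=\leg cD$. After scaling, we therefore have $\Psi=q^\kappa P^N$ with $\kappa\in\Q$ and
\[
P:=\prod_{s\geq1}\ \prod_{c\bmod DM}\left(1-e(c/DM)\,q^{s/M}\right)^{\leg cD C_\FF(s,\overline Dc)},\qquad D\overline D\equiv1\pmod M.
\]
In particular $\Psi$ has coefficients in $\OO$. If $\mathfrak g=\sqrt{\pm D}$ denotes the quadratic Gauss sum modulo $D$, then
\begin{equation}\label{eq:logP}
\log P=-\leg MD\mathfrak g\sum_{s,j\geq1}\frac1j\leg jD\sum_{c\bmod M}e(jc/M)\,C_\FF(s,c)\,q^{sj/M}.
\end{equation}

Give $X$ its model over $K:=\Q(e(1/R))$, whose functions are those with Fourier coefficients in $K$. All of the cusps are rational over $K$. The fields $K_D:=K(\mathfrak g)$ are distinct quadratic extensions of $K$. Let $\sigma$ generate $\operatorname{Gal}(K_D/K)$.

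By \eqref{eq:logP}, $\Psi$ is defined over $K_D$ and $P^\sigma=P^{-1}$. Hence $\Psi\Psi^\sigma=q^{2\kappa}$ is a modular function, which forces $\kappa=0$ and $\Psi^\sigma=\Psi^{-1}$. It follows that $\Psi$ has order zero at every cusp. So $Z:=\frac1N\operatorname{div}\Psi$ is a divisor with integer coefficients, defined over $K_D$, with $Z^\sigma=-Z$. Its class is a torsion point of $J(K_D)$, where $J$ is the Jacobian of $X$.

The curve $X$ does not depend on $D$. Reduction at two good primes of different residue characteristics bounds the order of every torsion point of $J$ which is defined over a quadratic extension of $K$. There are therefore only finitely many such points, and $J(K_D)_{\rm tors}=J(K)_{\rm tors}$ for all but finitely many $D$. For these $D$ we have $[Z]=[Z]^\sigma=-[Z]$. Thus $2Z$ is principal, which means that $P^2$ is a function on $X$.

Singular moduli are algebraic integers. So there is a monic $H\in\Z[x]$ such that $H(j)P^2$ is holomorphic on $\HH$, where $j$ is the modular invariant. It follows that $P^2$ has bounded denominators. Since $(P^2)^N=\Psi^2$ has coefficients in $\OO$, Gauss's lemma shows that $P^2$ does as well. By \eqref{eq:logP}, the coefficient of $q^{1/M}$ in $P^2$ is $\pm2\mathfrak g$ times the sum in \eqref{eq:Chat}. This proves the lemma, because $2\mathfrak g$ is a unit in $\OO$.
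\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
We have $\rho_D=\rho_{n,D}\otimes\rho'$, where $\rho'$ belongs to $(\Z/M\Z)^2$ with quadratic form $-Dac/M$. Put
\[
\hat e_{a,d}:=\sum_{c\bmod M}e(-cd/M)\,e_{(a,c)}.
\]
The defining formulas give $\rho'(T)\hat e_{a,d}=\hat e_{a,d+Da}$ and $\rho'(S)\hat e_{a,d}=\hat e_{\overline Dd,-Da}$. So $\rho'$ permutes this basis as $\SL_2(\Z)$ permutes the column vectors $(d,Da)^t$. In particular, $\hat e_{0,1}$ has stabilizer $\Gamma_1(M)$. Define
\[
\FF:=\sum_{\gamma\in\widetilde\Gamma(M)\backslash\Mp_2(\Z)}(g\|\gamma)\otimes\rho'(\gamma)^{-1}\hat e_{0,1}.
\]
This is a form for $\rho_D$ whose coefficients with exponent $\leq0$ lie in $\OO$. Only the terms $\gamma=T^i$ with $i$ modulo $M$ contribute to the sum in \eqref{eq:Chat}. That sum is therefore $M^2$ times the coefficient of $q^{D/4n}e_1$ in $g$.

The coefficients of $\FF$ lie in a number field. Choose an algebraic integer $\xi$, prime to $\lambda$, such that the coefficients of $\xi\FF$ with exponent $\leq0$ are algebraic integers. Write $\xi\FF=\sum\omega_i\FF_i$, where $\{\omega_i\}$ is an integral basis and the $\FF_i$ have rational coefficients. Each $\FF_i$ is a form for $\rho_D$ by \cite{McGraw}, and Lemma~\ref{lem:torsion} applies to it. The proposition follows.
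\end{proof}

\section{Lifting to weight $1/2$}\label{sec:lift}

Put $m:=h+1=(\ell+1)/2$. Let $M$ be prime to $\ell$, divisible by $24m$, and divisible by some prime $p_0$ with $\chi(p_0)=-1$. For any level $N$, let $\KK_k(N)$ be the space of elements of $\KK_k$ which have level $N$ and integer exponents.

\begin{proposition}\label{prop:sqfree}
Let $k\in\{1/2,3/2\}$ and $F\in\KK_k(M)$. Then $a_F(D)=0$ for all but finitely many squarefree $D$ prime to $M\ell$.
\end{proposition}

We use the theta series
\[
\vartheta_i:=\sum_{x\equiv i\ (2m)}x\,q^{x^2/4m}.
\]
These have weight $3/2$ and level $4m$, and they satisfy $\theta^h\vartheta_i\equiv\chi(m)\vartheta_i$. The next lemma shows that $\vartheta_1,\dots,\vartheta_h$ generate all solutions of this differential equation in weight $3/2$.

\begin{lemma}\label{lem:wronskian}
Suppose that $F\in\MM_{3/2}$ has level $N$, where $24m\mid N$, and that $\theta^hF=\chi(m)F$. Then there are $v_1,\dots,v_h\in R_N$ with
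\[
F=\sum_{i=1}^hv_i(q^\ell)\,\vartheta_i.
\]
\end{lemma}

\begin{proof}
Let $W:=\det(\theta^j\vartheta_i)$, where $0\leq j<h$ and $1\leq i\leq h$. Replacing $\theta^j$ by the $j$th iterated Serre derivative does not change a Wronskian. The span of the $\vartheta_i$ is stable under $\Mp_2(\Z)$, so $W$ is a form on $\Mp_2(\Z)$ with a character. Its weight is $3h/2+h(h-1)=h\ell/2$, and its order at infinity is $\sum_i i^2/4m=h\ell/24$. Hence
\[
W=c\,\eta^{h\ell},\qquad c=h!\prod_{1\leq i<i'\leq h}\frac{i'^2-i^2}{4m}\in\OO^\times.
\]
(This is a case of Macdonald's identities \cite{Mac}.)

Solve the equations
\begin{equation}\label{eq:cramer}
\theta^jF=\sum_iu_i\,\theta^j\vartheta_i\qquad(0\leq j<h)
\end{equation}
by Cramer's rule. The numerators are Wronskians of weight $h\ell/2$, so $u_i\in R_N$. Equation \eqref{eq:cramer} also holds for $j=h$, since that case is $\chi(m)$ times the case $j=0$. Applying $\theta$ to \eqref{eq:cramer} now gives $\sum_i(\theta u_i)\,\theta^j\vartheta_i=0$ for $0\leq j<h$. So $\theta u_i=0$, and Lemma~\ref{lem:filt}(3) applies.
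\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sqfree}]
In both weights we construct a form $g$ as in Proposition~\ref{prop:integral} with two further properties:
\begin{enumerate}
\item[(a)] the coefficients of each $g\|\gamma$ with exponent $\leq0$ lie in the maximal ideal of $\OO$;
\item[(b)] the coefficient of $q^{D/4n}e_1$ in $g$ reduces to a nonzero multiple of $a_F(D)$.
\end{enumerate}
The finitely many coefficients in (a) are all divisible by some nonzero $\pi$ in the maximal ideal. Applying Proposition~\ref{prop:integral} to $g/\pi$ then gives $a_F(D)=0$ for all but finitely many $D$.

If $k=1/2$, take $n=1$ and $g=fe_1$, where $f$ is a lift of $F(\tau/4)$. Property (a) holds because every $F|\gamma$ has only positive exponents, and (b) is clear.

Now let $k=3/2$. By Proposition~\ref{prop:low}, the forms $\frac12(F\pm\theta^hF)$ lie in $\KK_{3/2}(M)$. So we may assume that $\theta^hF=\epsilon F$ with $\epsilon=\pm1$, and we need only consider $D$ with $\chi(D)=\epsilon$. Choose $n_0\in\{1,p_0\}$ with $\chi(mn_0)=\epsilon$, and put
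\[
F^*:=F(\tau/4n_0),\qquad n:=\ell n_0.
\]
Then $F^*$ has level $M_1$ for some power $M_1$ of $M$, and $\theta^hF^*=\chi(m)F^*$. Write $F^*=\sum v_i(q^\ell)\vartheta_i$ by Lemma~\ref{lem:wronskian}. Lift each $v_i$ to a weakly holomorphic modular function $\tilde v_i$ of level $M_1$ with coefficients in $\OO$. For $r$ modulo $\ell$, define
\[
t_{i,r}:=\sum_{\substack{x\equiv i\ (2m)\\x\equiv r\ (\ell)}}q^{x^2/4m}-\sum_{\substack{x\equiv i\ (2m)\\x\equiv-r\ (\ell)}}q^{x^2/4m},
\qquad
g_r(\tau):=\sum_{i=1}^h\tilde v_i(\tau)\,t_{i,r}(\tau/\ell).
\]
The $g_r$ have weight $1/2$, and $g_0=0$.

For a series $E$, let $E_{[r]}$ be the part with exponents congruent to $r^2/4m$ modulo $\ell$. Suppose that $\gamma'=\smat abcd\in\Gamma(\ell^2)$, and put $\gamma:=\smat a{\ell b}{c/\ell}d\in\Gamma(\ell)$. Give both matrices the same automorphy factor under $\tau\mapsto\ell\tau$. We claim that for $r\neq0$,
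\begin{equation}\label{eq:key}
r\,(g_r|\gamma)(\ell\tau)\equiv(F^*|\gamma')_{[r]}\pmod\lambda.
\end{equation}

To see this, let $\Theta_i(\tau,z):=\sum_{x\equiv i\,(2m)}q^{x^2/4m}e(xz)$. There is a matrix $(B_{ii'})$, indexed modulo $2m$ and with entries in $\OO$, such that
\[
\Theta_i\left(\gamma'\tau,\frac z{c\tau+d}\right)=\sqrt{c\tau+d}\;e\left(\frac{mcz^2}{c\tau+d}\right)\sum_{i'}B_{ii'}\Theta_{i'}(\tau,z).
\]
Differentiating at $z=0$ gives $\vartheta_i|\gamma'=\sum B_{ii'}\vartheta_{i'}$. Next take $z=(c\tau+d)y/\ell$ with $y\in\Z$, and use the elliptic transformation law. Since $\ell^2\mid c$ and $d\equiv1\pmod\ell$, the functions $\Theta_i(\tau,y/\ell)$ transform by the same matrix. Taking linear combinations over $y$ gives $t_{i,r}|\gamma'=\sum B_{ii'}t_{i',r}$. Since $(\vartheta_i)_{[r]}\equiv r\,t_{i,r}$, it follows that
\[
(\vartheta_i|\gamma')_{[r]}\equiv r\,(t_{i,r}|\gamma').
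\]
The $q$-expansion principle in level $M_1\ell$ shows that $v_i(q^\ell)|\gamma'$ is the reduction of $\tilde v_i(\ell\tau)|\gamma'=(\tilde v_i|\gamma)(\ell\tau)$. Its exponents are divisible by $\ell$. Multiplying and summing over $i$ gives \eqref{eq:key}.

The functions $t_{i,r}(\tau/\ell)$ are differences of components of the theta series of $\Z/2m\ell\Z$. This discriminant form is the orthogonal sum of a form on $\Z/2m\Z$ and of $\Z/\ell\Z$ with $\overline{4m}\,r^2/\ell$, where bars denote inverses modulo $\ell$. Hence on $\widetilde\Gamma(M_1)$ the vector $(g_r)_r$ transforms by the Weil representation of the second summand, multiplied by the theta multiplier.

In the same way, $\rho_{n,D}$ is the product of a representation which acts on $\widetilde\Gamma(M_1)$ by the theta multiplier and the Weil representation of $\Z/\ell\Z$ with $\overline{4n_0}\,Db^2/\ell$. Since $\chi(D)=\chi(mn_0)$, there is a $u$ with $n_0u^2\equiv mD\pmod\ell$. Then $b\mapsto ub$ is an isometry between the two forms on $\Z/\ell\Z$. Therefore
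\[
g:=\sum_{\substack{b\bmod2n\\b\equiv1\ (2n_0)}}g_{ub}\,e_b
\]
satisfies $g\|\gamma=g$ on $\widetilde\Gamma(M_1)$.

The matrices $\gamma$ in \eqref{eq:key} represent every coset of $\Gamma(M_1)$ in $\SL_2(\Z)$. They lie in $\Gamma(\ell)$, so $\rho_{n,D}(\gamma)^{-1}$ has entries in $\OO$. Since $F^*|\gamma'$ has only positive exponents, \eqref{eq:key} gives (a). Finally $D/4n_0\equiv u^2/4m\pmod\ell$. So \eqref{eq:key} with $\gamma'=I$ shows that the coefficient of $q^{D/4n}$ in $g_u$ reduces to $u^{-1}a_F(D)$. This is (b).
\end{proof}

\section{Forms supported on squares}\label{sec:squares}

In this section $k=\nu+\frac12$ with $\nu\in\{0,1\}$. We begin with a way to remove square classes. Let $n$ be a positive integer, and let $\Sigma$ be a finite set of square classes not containing that of $n$. For each class $t$ in $\Sigma$ there are infinitely many primes $p$ with $\leg{nt}p=-1$. Hence there is a modulus $P>1$, prime to any given integer, such that
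\begin{equation}\label{eq:sieve}
\text{no integer in a class of $\Sigma$ is congruent to $n$ modulo $P$.}
\end{equation}
Restricting a form of level $N$ to the exponents congruent to $n$ modulo $P$ gives a form of level $NP^2$.

\begin{lemma}\label{lem:level}
If the exponents of $F\in\KK_k(N)$ lie in finitely many square classes, then the squarefree part of each exponent divides $N$.
\end{lemma}

\begin{proof}
Suppose that a prime $p\nmid N$ divides an exponent $n$ to an odd power. Then $p\neq\ell$. Remove all of the other square classes using \eqref{eq:sieve}, with $P$ prime to $p\ell$. The result is a nonzero form of level prime to $p$ with exponents in $p\Z$. This contradicts Lemma~\ref{lem:fixed}(1).
\end{proof}

Let $\langle d\rangle$ denote the diamond operators modulo $N$, and put $[d]:=\leg{-4}d^\nu\langle d\rangle$, so that $[-1]=(-1)^\nu$. For $p\nmid N\ell$ the space $\KK_k(N)$ is stable under $[p]$ and under the Hecke operator \cite[Theorem 1.7]{Shimura}
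\begin{equation}\label{eq:hecke}
F|T(p^2)=F|U_{p^2}+p^{\nu-1}\Big(F\otimes\leg\cdot p\Big)\Big|[p]+p^{2\nu-1}F|V_{p^2}|[p]^2.
\end{equation}

\begin{lemma}\label{lem:squares}
Suppose that every exponent of $F\in\KK_k(N)$ is a square prime to $N$. Then
\begin{equation}\label{eq:Up2}
F|U_{p^2}=p^\nu F|[p]\qquad\text{for all primes $p\nmid N\ell$.}
\end{equation}
Moreover, $F=0$ if $k=1/2$, and $F\in\TT$ if $k=3/2$.
\end{lemma}

\begin{proof}
We have $F\otimes\leg\cdot p=F-F|U_{p^2}V_{p^2}$. Put $E:=F|U_{p^2}-p^\nu F|[p]$. Then \eqref{eq:hecke} becomes
\[
E-p^{\nu-1}E|V_{p^2}|[p]=F|T(p^2)-(p^\nu+p^{\nu-1})F|[p].
\]
The right side has level prime to $p$. On these forms $\langle p\rangle$ acts through an element of $\mathbf G$ supported at the primes dividing $N$. So Lemma~\ref{lem:fixed}(2) gives $E=0$, which is \eqref{eq:Up2}.

By \eqref{eq:Up2}, the form $F|[p]$ satisfies the hypothesis of the lemma too. By induction, $a_F(x^2)=x^\nu\psi(x)$ for all $x>0$ prime to $N\ell$, where $\psi(x):=a_{F|[x]}(1)$. Extend $\psi$ by zero to a function modulo $N$. It satisfies $\psi(-x)=(-1)^\nu\psi(x)$, so
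\[
F':=\sum_{x\geq1}\psi(x)\,x^\nu q^{x^2}
\]
is a holomorphic element of $\MM_k$. The exponents of $F'-F$ are divisible by $\ell$, so $F'=F$ by Lemma~\ref{lem:filt}(4). If $\nu=1$, this shows that $F\in\TT$. If $\nu=0$, it shows that $\psi(\ell x)=0$ for all $x$, and hence $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Clearly $\TT\subset\KK_{3/2}$. After rescaling $\tau$, any element of $\KK_k$ lies in $\KK_k(M)$ for some $M$ as in Section~\ref{sec:lift}. The space $\KK_k(M)$ is finite-dimensional. It is stable under $U_p$ for $p\mid M$, by \cite[Proposition 1.5]{Shimura}.

Apply Proposition~\ref{prop:sqfree} to a basis. Outside of a finite set of squarefree $D$ prime to $M\ell$, we have $a_F(D)=0$ for every $F\in\KK_k(M)$. By \eqref{eq:hecke} and induction, $a_F(Dx^2)=0$ for these $D$, for all such $F$, and for all $x$ prime to $M\ell$. Hence
\[
F^{[M]}:=F\Big|\prod_{p\mid M}(1-U_pV_p)=\sum_{(x,M)=1}a_F(x)q^x\in\KK_k(M^2)
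\]
has exponents in finitely many square classes. By Lemma~\ref{lem:level} its exponents are squares, so Lemma~\ref{lem:squares} applies to it.

If $k=1/2$, we obtain $F^{[M]}=0$ for all $F\in\KK_{1/2}(M)$. Applying this to $F|U_d$, for each $d$ composed of primes dividing $M$, gives $F=0$.

If $k=3/2$, we obtain $F^{[M]}\in\TT$ for all $F\in\KK_{3/2}(M)$. Suppose that the image of $\KK_{3/2}(M)$ in $\MM_{3/2}/\TT$ is nonzero. The commuting operators $U_p$ with $p\mid M$ have a common eigenvector $F$ in this image, say with eigenvalues $\alpha_p\in\F$. Then
\[
F\Big|\prod_{p\mid M}(1-\alpha_pV_p)=F^{[M]}=0\qquad\text{in }\MM_{3/2}/\TT.
\]
But each factor is injective on $\MM_{3/2}/\TT$. Indeed, if $E=\alpha E|V_p$ with $\alpha\neq0$, then $E=\alpha^2E|V_{p^2}$, and so $E=0$ by Lemma~\ref{lem:fixed}(2). This contradiction proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

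\section{The four square classes at $\ell$}\label{sec:four}

Let $\mathcal P$ be one of the progressions $\ell\Z+\beta$ or $\ell^2\Z+\ell\beta$, where $\ell\nmid\beta$.

\begin{lemma}\label{lem:ramified}
Suppose that $F\in\MM_{3/2}$ is holomorphic with integer exponents, and that its coefficients vanish on $\mathcal P$. Then $F\in\TT$.
\end{lemma}

\begin{proof}
For $\mathcal P=\ell\Z+\beta$ this follows from Propositions~\ref{prop:low} and~\ref{prop:kernel}. In the other case it is enough to show that $F_0:=F-\theta^{\ell-1}F$ is zero.

Suppose that it is not. Since $\theta F_0=0$, Lemma~\ref{lem:filt} gives $w(F_0)=\ell w$ with $w\in\frac12+\Z$. We have
\[
0\leq\ell w\leq\tfrac32+\ell^2-1,\qquad \ell w\equiv\tfrac32\pmod{\ell-1},
\]
and these conditions force $w=\ell/2+1$. Applying Lemma~\ref{lem:filt}(3) to $F_0/\eta^{2\ell w}$, we find that $F_0=g(q^\ell)$ with $g\in\MM_w$ and $w(g)=w$. Since $w\equiv1\pmod\ell$, we have $w(\theta^ig)=w+i(\ell+1)$ for $0\leq i\leq\ell-1$. But the coefficients of $g$ vanish on $\ell\Z+\beta$, so $\theta^{h+1}g=\pm\theta g$ by \eqref{eq:KO}. This is a contradiction.
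\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $F$ be the reduction of $f$. Suppose that the exponents of $F$ in $\mathcal P$ lie in a finite set $\Sigma$ of square classes. Let $n$ be a positive exponent of $F$ outside these classes. Choose $P$ prime to $n\ell$ as in \eqref{eq:sieve}, and restrict $F$ to the exponents congruent to $n$ modulo $P$. The result vanishes on $\mathcal P$, so it lies in $\TT$ by Lemma~\ref{lem:ramified}. By Lemma~\ref{lem:level} the squarefree part of $n$ divides $NP^2$, and hence divides $N$. Thus the positive exponents of $F$ lie in finitely many square classes.

Now let $n$ be any positive exponent of $F$, and use \eqref{eq:sieve} to remove all of the other classes. A form supported on one square class vanishes on some progression $\ell\Z+\beta'$ with $\ell\nmid\beta'$. So the restricted form lies in $\TT$, and $\ell\nmid n$. Hence $F$ vanishes on $\ell^2\Z+\ell$. Lemma~\ref{lem:ramified} gives $F\in\TT$, contrary to the hypothesis.
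\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Each class in $\Q_\ell^\times/\Q_\ell^{\times2}$ contains one of the progressions $\mathcal P$. If $Dx^2\in\mathcal P$ with $D$ squarefree, then $\ell\nmid x$, and $D$ lies in the same class. The Hecke relations give $a(Dx^2)\in a(D)\,\OO$. The corollary therefore follows from Theorem~\ref{thm:four}.
\end{proof}

\begin{remark}
If $N$ is fixed and $\ell$ is large, then for cusp forms the theta series in Theorem~\ref{thm:main} can be taken in $S_{3/2}(\Gamma_1(N))$. To see this, put $N_1:=2N$ and fix a prime $p\equiv1\pmod{N_1^2}$. Let $\ell\neq p$, and let $F\in\TT$ have level $N$ and integer exponents. By Lemma~\ref{lem:level}, the squarefree parts of its exponents divide $N$. So Lemma~\ref{lem:squares} applies in level $N_1^2$ to $(F|U_d)^{[N_1]}$, for every $d$ composed of primes dividing $N$. This gives $F|U_{p^2}=pF$, and then \eqref{eq:hecke} gives $F|T(p^2)=(1+p)F$.

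Now consider $T(p^2)-1-p$ on the lattice of forms in $S_{3/2}(\Gamma_1(N))$ with integer coefficients. Its kernel consists of unary theta series, by the Shimura correspondence and the bound $2\sqrt p$ for the eigenvalues of cusp forms of weight $2$. If $\ell$ divides none of the nonzero elementary divisors of this operator, then its kernel modulo $\lambda$ is the reduction of its kernel. This proves the claim. Combined with \cite[Theorem D]{Wang}, it gives the conclusion of \cite[Theorem 3.31]{Wang} without the Riemann hypothesis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. 153 (2003), 487--502.

\bibitem{AC} S. Ahlgren and C. Castillo, \emph{Arithmetic properties of generalized Frobenius partitions}, preprint (2025).

\bibitem{ACR} S. Ahlgren, D. Choi and J. Rouse, \emph{Congruences for level four cusp forms}, Math. Res. Lett. 16 (2009), 683--701.

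\bibitem{Bor98} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem{BorRefl} R. E. Borcherds, \emph{Reflection groups of Lorentzian lattices}, Duke Math. J. 104 (2000), 319--366.

\bibitem{BorCorr} R. E. Borcherds, \emph{Correction to ``The Gross--Kohnen--Zagier theorem in higher dimensions''}, Duke Math. J. 105 (2000), 183--184.

\bibitem{Bruinier} J. H. Bruinier, \emph{Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms}, Duke Math. J. 98 (1999), 595--611.

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010), 2135--2181.

\bibitem{Chen} R. Chen, \emph{Canonical Ramanujan-type congruences for generalized Frobenius partitions}, arXiv:2612.44033.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

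\bibitem{Dewar} M. Dewar, \emph{Non-existence of Ramanujan congruences in modular forms of level four}, Canad. J. Math. 63 (2011), 1284--1306.

\bibitem{Gelbart} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.

\bibitem{Katz} N. M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, Springer, 1977, 53--61.

\bibitem{KO} I. Kiming and J. B. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. (Basel) 59 (1992), 348--360.

\bibitem{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972), 91--143.

\bibitem{McGraw} W. J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003), 105--122.

\bibitem{OS} K. Ono and C. Skinner, \emph{Fourier coefficients of half-integral weight modular forms modulo $\ell$}, Ann. of Math. 147 (1998), 453--470.

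\bibitem{Rolen} L. Rolen, \emph{Class polynomial obstructions to canonical congruences for the smallest parts function}, arXiv:2610.27145.

\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

\bibitem{Wald} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981), 375--484.

\bibitem{Wang} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.

\end{thebibliography}
\end{document}
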